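\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bbm,booktabs,enumitem}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}
\setlist{noitemsep,topsep=2pt}

\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbbm{1}}
\newcommand{\eps}{\epsilon}
\newcommand{\hl}{\hat{\ell}}
\newcommand{\Ber}{\mathrm{Ber}}
\newcommand{\kl}{\mathrm{kl}}
\newcommand{\wints}{\textsc{WIN-TS}}
\newcommand{\wintsG}{\textsc{WIN-TS-G}}
\DeclareMathOperator*{\argmin}{arg\,min}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{The Minimax Regret of Learning with Outcome-Based Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}
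\maketitle

\begin{abstract}
Feng, Podimata and Syrgkanis modeled a bidder who does not know her value as an online learner with outcome-based feedback. For $N$ bids, a set $O$ of outcomes and $T$ rounds, they proved regret $O(\sqrt{T|O|\log N})$, and they extended the bound to a feedback graph over the outcomes. We determine the minimax regret of this model up to universal constants, for \emph{every} directed graph with self-loops, every number of bids and every horizon. The rate depends on the graph through its independence number $\alpha$ and a second parameter, the largest expected number of records in a randomly ordered list of outcomes. Our technique also settles the worst-case regret of ordinary online learning with a fixed, directed, strongly observable feedback graph on $N$ actions. For $T\ge N$ it is $\Theta(\sqrt{\alpha T}\log(eN/\alpha))$, as opposed to $\Theta(\sqrt{\alpha T\log(eN/\alpha)})$ for undirected graphs. In particular, one-sided feedback has minimax regret $\Theta(\sqrt T\log N)$.
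\end{abstract}

\section{Introduction}

A bidder in an online ad auction seldom knows what the item on sale is worth to her. She finds out by winning it, and winning costs money. Feng, Podimata and Syrgkanis~\cite{FPS} captured this situation in a model called \emph{learning with outcome-based feedback}. Each of $N$ bids leads to a random outcome in a set $O$, such as a click, an item or a bundle. After the round, the bidder sees the outcome distribution of every bid, and the reward that every bid would have earned on the realized outcome.

The main theorem of~\cite{FPS} bounds the regret of their WIN-EXP algorithm by $2\sqrt{2T|O|\ln N}$. They also allow an outcome to reveal the rewards of other outcomes, as specified by a directed graph $G$. If $G$ has independence number $\alpha$, they obtain regret $O(\sqrt{\alpha T\ln N\ln(|O|T)})$. The first bound is loose already for multi-armed bandits, where $N=|O|$. The second contains a further logarithm, which is inherited from the analysis of directed feedback graphs~\cite{ACDK}. Whether such a factor is necessary has been open even when actions and outcomes coincide~\cite{EECC}.

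\medskip\noindent
{\bf Our Contributions.}
Our main result, Theorem~\ref{thm:main}, gives the minimax regret for all $G$ and all $N,T\ge2$, up to universal constants:
\begin{equation}\label{eq:rate}
\min\Big\{T,\ \sqrt{T\,\Lambda\,\rho(M)}\Big\},\qquad\text{where}\quad
\Lambda=1+\ln^+\frac N\alpha,\qquad M=\min\Big\{N,\Big\lceil \frac T\Lambda\Big\rceil\Big\}.
\end{equation}
Here $\ln^+=\max\{\ln,0\}$, and $\rho(m)$ is the \emph{record number} of $G$. To define it, read a list of at most $m$ outcomes in random order, and count the entries that no earlier entry reveals. Then $\rho(m)$ is the largest expected count over all lists. Table~\ref{tab:rates} shows some special cases.

\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
Graph over outcomes & Upper bound of \cite{FPS} & Minimax regret\\
\midrule
Self-loops only & $\sqrt{T|O|\ln N}$ & $\sqrt{T|O|\ln(eN/|O|)}$\\
Any undirected graph & $\sqrt{\alpha T\ln N\ln T}$ & $\sqrt{\alpha T\ln(eN/\alpha)}$\\
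Total order & $\sqrt{T\ln N\min\{|O|,\ln T\}}$ & $\sqrt{T\ln N\min\{|O|,\ln N\}}$\\
Worst directed graph, given $\alpha$ & $\sqrt{\alpha T\ln N\ln T}$ & $\sqrt{\alpha T}\,\ln(eN/\alpha)$\\
\bottomrule
\end{tabular}
\caption{Rates up to constants, for $T\ge N\ge|O|$.}\label{tab:rates}
\end{table}

For the upper bound, we replace exponential weights by a Tsallis-entropy update and use an estimate that combines graph feedback with bandit feedback. A sampling argument bounds its variance by $\rho(M)$. For the lower bound, we take a list that attains the record number. The optimality of the list is exactly the condition needed to make the learner pay for all the information she gathers. The bound holds even if all allocation functions are announced before the first round. A separate argument shows that it also holds, for $|O|\ge2$, if instead the reward is required to depend only on the outcome.

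Our second result, Theorem~\ref{thm:fixed}, concerns the classical model of a fixed feedback graph over the actions. We find the worst-case regret among strongly observable graphs for all $N$, $\alpha$ and $T$. For $T\ge N$ it is the rate in the last row of Table~\ref{tab:rates}. Hence the optimal bound for undirected graphs does \emph{not} extend to directed ones, which answers a question of Eldowa et al.~\cite{EECC}.

\medskip\noindent
{\bf Related Work.} Three lines of work are relevant.

\smallskip\noindent
\emph{Bidding with unknown values.} Weed, Perchet and Rigollet~\cite{WPR} studied second-price auctions, and \cite{FPS} introduced the general model. Later papers treat specific formats and weaker feedback; see for instance~\cite{CCCFL,WHHYZ}.

\smallskip\noindent
\emph{Bandits with expert advice.} Without a graph, and with rewards that depend only on the outcome, the model is a form of bandits with expert advice~\cite{ACFS}, also studied as mediator feedback~\cite{ECMR}. For $K$ arms and $N$ experts, Kale~\cite{Kale} proved regret $O(\sqrt{TK\ln(N/K)})$; see also~\cite{CEEO}. Ito~\cite{Ito} proved a matching lower bound for learners who act before seeing the advice. Chase, Ito and Mehalel~\cite{CIM} removed that restriction, using an adaptive adversary. The first row of Table~\ref{tab:rates} is a short adaptation of this work, and we present it as a warm-up. None of these results covers a feedback graph over the outcomes.

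\smallskip\noindent
\emph{Feedback graphs.} The model is due to Mannor and Shamir~\cite{MS}. For undirected graphs, Eldowa et al.~\cite{EECC} proved regret $O(\sqrt{\alpha T\ln(eN/\alpha)})$, and our choice of Tsallis exponent follows theirs. Chen, He and Zhang~\cite{CHZ} proved the matching lower bound for disjoint cliques. As in their work and in~\cite{Ito}, we compare a null instance with a mixture of alternatives. For directed graphs, the upper bound $O(\sqrt{\alpha T}\ln(NT))$ of Alon et al.~\cite{ACDK} was followed by $O(\sqrt{\alpha T\ln^3N})$~\cite{ZL} and $O(\sqrt{\alpha T}\ln N)$~\cite{DWZ}. To our knowledge, no lower bound above the undirected rate was known. The horizon-dependent bounds of~\cite{KC} and the first-order bounds of~\cite{ZZLM} are tight only up to logarithms. Sums of inverse in-degrees, which define $\rho$, are familiar from the Caro--Wei bound~\cite{AS} and were used for regret upper bounds in~\cite{ACGM}. Wen, Han and Zhou~\cite{WHZ} showed, through a different graph parameter, that edge directions matter for stochastic contextual bandits.

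\section{Learning to Bid with Outcome-Based Feedback}\label{sec:model}

Let $B$ be a set of $N\ge2$ actions and $O$ a finite set of outcomes. Let $G$ be a known directed graph on $O$ with a self-loop at every vertex, and write $o\to o'$ for its edges. Its independence number $\alpha$ is the largest size of a set in which no two distinct vertices are joined in either direction.

\paragraph{The Protocol.} In each of $T\ge2$ rounds, the adversary fixes an allocation function $x_t:B\to\Delta(O)$ and a reward function $r_t:B\times O\to[-1,1]$. Seeing neither, the learner picks an action $b_t$, and an outcome $o_t$ is drawn from $x_t(b_t)$. She then observes $x_t$, $o_t$, and the function $r_t(\cdot,o)$ for every $o$ with $o_t\to o$. In an auction, $r_t(b,o)$ is her value for $o$ minus her payment under bid $b$. With $u_t(b)=\sum_o x_t(b,o)r_t(b,o)$, her regret is
\[
R(T)=\max_{b\in B}\ \E\Big[\sum_{t=1}^T\big(u_t(b)-u_t(b_t)\big)\Big].
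\]
Let $R^*(G,N,T)$ be the least worst-case regret that a learner can guarantee.
\begin{quote}\em
What is $R^*(G,N,T)$, up to constants that depend on none of $G$, $N$ and $T$?
\end{quote}
Our upper bounds let the adversary react to earlier rounds. Our lower bounds draw the whole sequence in advance from a fixed distribution. For those it suffices to consider deterministic learners, and some fixed sequence is at least as hard as the average one.

\paragraph{Notation.} We work with the losses $\ell_t(b,o)=(1-r_t(b,o))/2\in[0,1]$ and $\ell_t(b)=\sum_o x_t(b,o)\ell_t(b,o)$. Thus $R(T)$ is twice the regret measured in losses. When $b_t$ is drawn from $\pi_t$, we write
\[
P_t(o)=\sum_{b}\pi_t(b)x_t(b,o),\qquad W_t(o)=\sum_{o':\,o'\to o}P_t(o')
\]
for the probabilities that $o$ is realized and that $o$ is revealed. The expectation $\E_t$ is conditional on the past and on $x_t,r_t$. The symbols $\Lambda$ and $M$ always have the meaning given in~\eqref{eq:rate}.

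\section{Warm-Up: Feedback on the Realized Outcome}\label{sec:warm}

We begin with the setting of the main theorem of~\cite{FPS}, in which only $r_t(\cdot,o_t)$ is used. Algorithm~\ref{alg:ts} keeps the estimate of WIN-EXP and adopts the Tsallis-entropy update of~\cite{AB,ALT}.

\begin{algorithm}[ht]
\begin{algorithmic}
\State Parameters: $\theta\in(0,1)$ and $\eta>0$
\For{$t=1,\dots,T$}
\State Set $\pi_t=\argmin_{\pi\in\Delta(B)}\big\{\eta\sum_{s<t}\langle\pi,\hl_s\rangle-\frac1\theta\sum_b\pi(b)^{1-\theta}\big\}$
\State Play $b_t\sim\pi_t$ and receive the feedback
\State For all $b\in B$, set $\hl_t(b)=\ell_t(b,o_t)\,x_t(b,o_t)/P_t(o_t)$
\EndFor
\end{algorithmic}
\caption{$\wints$}\label{alg:ts}
\end{algorithm}

\paragraph{Bounding the Regret.} The following guarantee is standard. We prove it in Appendix~\ref{app:tsallis}.

\begin{lemma}\label{lem:tsallis}
For any nonnegative vectors $\hl_t$, every $\pi_t$ has full support, and for all $b^*\in B$,
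\[
\sum_{t=1}^T\big(\langle\pi_t,\hl_t\rangle-\hl_t(b^*)\big)\le\frac{N^\theta-1}{\eta\theta}+\frac{\eta}{2(1-\theta)}\sum_{t=1}^T\sum_b\pi_t(b)^{1+\theta}\hl_t(b)^2 .
\]
\end{lemma}

\begin{theorem}[Regret of $\wints$]\label{thm:warm}
Let $K=\min\{|O|,N\}$. For every $\theta\in(0,1)$, Algorithm~\ref{alg:ts} with a suitable $\eta$ satisfies
\[
R(T)\le2\sqrt{\frac{2TK^{1-\theta}(N^\theta-1)}{\theta(1-\theta)}} .
\]
For $\theta=1/(2+\ln(N/K))$ this is at most $4\sqrt{eTK(2+\ln(N/K))}$.
\end{theorem}

\begin{proof}
We have $\E_t[\hl_t(b)]=\ell_t(b)$. Dropping the index $t$ and summing over outcomes with $P(o)>0$,
\[
\sum_b\pi(b)^{1+\theta}\E_t[\hl(b)^2]\le\sum_{b,o}\frac{\pi(b)^{1+\theta}x(b,o)^2}{P(o)} .
\]
Since $\pi(b)x(b,o)\le P(o)$ and $x(b,o)\le1$, each term is at most $\pi(b)x(b,o)P(o)^{\theta-1}$, and also at most $\pi(b)^\theta x(b,o)$. The sum is therefore at most $\min\{\sum_oP(o)^\theta,\sum_b\pi(b)^\theta\}\le K^{1-\theta}$. Take expectations in Lemma~\ref{lem:tsallis} and optimize $\eta$. For the last claim, use $(N/K)^\theta\le e$ and $\theta\le1/2$.
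\end{proof}

As $\theta\to0$ the first bound tends to $2\sqrt{2TK\ln N}$, so it contains the bound of~\cite{FPS}, constant included. The theorem also holds in their batch-reward setting: average the estimates over the auctions of a batch, and bound the second moment by Jensen's inequality.

\section{Beyond the Realized Outcome: Arbitrary Feedback Graphs}\label{sec:graph}

We now introduce the parameter that governs the general case. The proofs of the two combinatorial lemmas of this section are in Appendix~\ref{app:graph}.

\begin{definition}[Record Number]
For a list $(o_1,\dots,o_k)$ of outcomes, with repetitions allowed, let $d_i=|\{j:o_j\to o_i\}|\ge1$. The \emph{value} of the list is $\sum_i1/d_i$. The \emph{record number} $\rho(m)$ is the largest value of a list of length at most $m$.
\end{definition}

If the list is read in uniformly random order, call an entry a \emph{record} when no earlier entry reveals it. Entry $i$ is a record with probability $1/d_i$, so the value is the expected number of records.

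\begin{lemma}\label{lem:weights}
Let $P:O\to[0,\infty)$ and $W(o)=\sum_{o'\to o}P(o')$. Let $w>0$ and $\lambda\ge1$.
\begin{enumerate}[label=(\alph*)]
\item The outcomes with $W(o)\le w$ have total weight at most $2\alpha w$.
\item For every integer $m\ge2\alpha\lambda$, we have $\sum_{o:\,w/\lambda\le W(o)\le w}P(o)/W(o)\le2\rho(m)$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:rho}
The function $\rho$ is nondecreasing, and for all positive integers $j,m$:
\begin{enumerate}[label=(\alph*)]
\item $\rho(jm)\le j\rho(m)$ and $\min\{m,\alpha\}\le\rho(m)\le\min\{m,|O|\}$.
\item $\rho(m)\le2\alpha(1+\ln^+(m/\alpha))$.
\item If $m>\alpha$, then $\rho(m)\le9\rho(\lceil\sqrt{\alpha m}\,\rceil)$.
\item If $G$ is undirected, then $\rho(m)=\min\{m,\alpha\}$. If $G$ is a total order, meaning $o\to o'$ exactly when $o\ge o'$, then $\rho(m)=\Theta(\min\{|O|,\ln(em)\})$.
\end{enumerate}
\end{lemma}

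\begin{theorem}[Minimax Regret]\label{thm:main}
There is a universal constant $c>0$ such that, for every $G$ and all $N,T\ge2$,
\[
c\min\Big\{T,\sqrt{T\Lambda\rho(M)}\Big\}\ \le\ R^*(G,N,T)\ \le\ 64\min\Big\{T,\sqrt{T\Lambda\rho(M)}\Big\}.
\]
The lower bound holds against an oblivious adversary, even if $x_1,\dots,x_T$ are deterministic and are announced in advance.
\end{theorem}

Combining the theorem with Lemma~\ref{lem:rho} gives explicit rates.

\begin{corollary}\label{cor:main}
For every $G$, we have $R^*=O(\sqrt{\alpha T}\,\Lambda)$. If $G$ is undirected and $K=\min\{\alpha,N\}$, then $R^*=\Theta(\min\{T,\sqrt{TK\ln(eN/K)}\})$; with self-loops only, $K=\min\{|O|,N\}$. If $G$ is a total order, then $R^*=\Theta(\min\{T,\sqrt{T\ln(eN)\min\{|O|,\ln(eM)\}}\})$.
\end{corollary}

We prove the upper bound here and the lower bound in Section~\ref{sec:lower}. Algorithm~\ref{alg:tsg} handles the main case $M>\alpha$, in which $N>\alpha$ and $T>\alpha\Lambda$. As in~\cite{FPS}, outcomes that are very rarely revealed are ignored. Each remaining pair $(b,o)$ is estimated through the graph if $W_t(o)\ge\pi_t(b)$, and through the plays of $b$ itself otherwise.

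\begin{algorithm}[ht]
\begin{algorithmic}
\State Parameters: $\theta=\frac1{2\Lambda}$, \ $\gamma=\frac\Lambda T$, \ $\eta=\sqrt{\frac{\Lambda(N\alpha)^\theta}{32\,T\rho(M)}}$
\For{$t=1,\dots,T$}
\State Set $\pi_t$ as in Algorithm~\ref{alg:ts}, play $b_t\sim\pi_t$ and receive the feedback
\State For all $b\in B$, set
\[
\hl_t(b)=\sum_{o:\,W_t(o)\ge\max\{\gamma,\pi_t(b)\}}\!\!\frac{x_t(b,o)\ell_t(b,o)}{W_t(o)}\1\{o_t\to o\}
+\frac{\ell_t(b,o_t)}{\pi_t(b)}\1\{b_t=b,\ \gamma\le W_t(o_t)<\pi_t(b)\}
\]
\EndFor
\end{algorithmic}
\caption{$\wintsG$, for $M>\alpha$}\label{alg:tsg}
\end{algorithm}

\paragraph{Bounding the Regret.} We first control the two moments of the estimate.

\begin{lemma}\label{lem:moments}
Let $\bar\ell_t(b)=\E_t[\hl_t(b)]$. Then $\bar\ell_t\le\ell_t$ and $\langle\pi_t,\ell_t-\bar\ell_t\rangle\le2\alpha\gamma$. Moreover,
\[
\sum_b\pi_t(b)^{1+\theta}\E_t[\hl_t(b)^2]\ \le\ 2\sum_{o:\,W_t(o)\ge\gamma}P_t(o)W_t(o)^{\theta-1}\ \le\ 64\,\alpha^{-\theta}\rho(M).
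\]
\end{lemma}

\begin{proof}
Drop the index $t$. We have $\bar\ell(b)=\sum_{o:W(o)\ge\gamma}x(b,o)\ell(b,o)\le\ell(b)$. Hence $\langle\pi,\ell-\bar\ell\rangle\le\sum_{o:W(o)<\gamma}P(o)$, which is at most $2\alpha\gamma$ by Lemma~\ref{lem:weights}(a).

Apply Jensen's inequality, with weights $x(b,\cdot)$, to the first term of $\hl(b)$. Its second moment is at most $\sum x(b,o)/W(o)$, summed over the outcomes that it covers. The second moment of the other term is at most $\sum x(b,o)/\pi(b)$, summed over the outcomes with $\gamma\le W(o)<\pi(b)$. Therefore
\[
\E_t[\hl(b)^2]\le2\sum_{o:\,W(o)\ge\gamma}\frac{x(b,o)}{\max\{W(o),\pi(b)\}} .
\]
Since $\pi(b)^\theta/\max\{W(o),\pi(b)\}\le W(o)^{\theta-1}$, the first inequality follows.

For the second, note that outcomes with $W(o)>1/\alpha$ contribute at most $\alpha^{1-\theta}\le\alpha^{-\theta}\rho(M)$ to the sum over $o$. Let $\lambda=eM/\alpha$, and split the other outcomes into the windows $\lambda^{-k-1}/\alpha<W(o)\le\lambda^{-k}/\alpha$ for $k\ge0$. As $6M\ge2\alpha\lambda$, Lemmas~\ref{lem:weights}(b) and~\ref{lem:rho}(a) show that window $k$ contributes at most
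\[
(\lambda^{-k}/\alpha)^\theta\cdot2\rho(6M)\le12\,\lambda^{-k\theta}\alpha^{-\theta}\rho(M).
\]
If $M=N$, then $\lambda^\theta=\sqrt e$. If $M<N$, then $\gamma\ge1/M$, so only the window $k=0$ contains outcomes with $W(o)\ge\gamma$. In both cases the sum over $o$ is at most $\big(1+\frac{12}{1-e^{-1/2}}\big)\alpha^{-\theta}\rho(M)\le32\alpha^{-\theta}\rho(M)$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
We always have $R(T)\le2T$. Suppose first that $M\le\alpha$, so that $\rho(M)=M$. If $M=\lceil T/\Lambda\rceil$, the minimum in the theorem equals $T$. Otherwise $M=N$ and $\Lambda=1$, and Theorem~\ref{thm:warm} gives $R(T)\le4\sqrt{2eTN}$.

Now let $M>\alpha$. By Lemmas~\ref{lem:tsallis} and~\ref{lem:moments}, and since $\theta\le1/2$,
\[
\frac{R(T)}2\le\frac{2\Lambda N^\theta}{\eta}+64\,\eta T\alpha^{-\theta}\rho(M)+2\alpha\Lambda
=4\sqrt{32\,T\Lambda\rho(M)(N/\alpha)^\theta}+2\alpha\Lambda .
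\]
We have $(N/\alpha)^\theta\le\sqrt e$ and $\alpha\Lambda\le\sqrt{T\Lambda\alpha}\le\sqrt{T\Lambda\rho(M)}$. So the right side is at most $32\sqrt{T\Lambda\rho(M)}$.
\end{proof}

\paragraph{Applications to Bidding.}

\begin{example}[Unit-demand auctions]
With $k$ items there are $k+1$ outcomes. For $N>k$ bids the regret is $O(\sqrt{Tk\ln(eN/k)})$. When the number of bids is proportional to the number of items, no logarithmic factor remains.
\end{example}

\begin{example}[Multi-unit auctions]
Suppose that $k$ identical units are sold and that utilities are scaled to $[-1,1]$. The bidder sees the payment rule and learns her marginal value for each unit she wins. Winning $j$ units then reveals the rewards of the outcomes $0,\dots,j$, so $G$ is a total order. The regret is $O(\sqrt{T\ln N\min\{k,\ln N,\ln T\}})$.
\end{example}

\section{A Matching Lower Bound for Every Graph}\label{sec:lower}

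We first prove a lower bound for an auxiliary game. It will serve both for Theorem~\ref{thm:main} and for fixed graphs in Section~\ref{sec:fixed}.

\paragraph{The Block Game.} The actions are partitioned into $k\ge2$ nonempty blocks $B_1,\dots,B_k$, each of size at least $n=\lfloor N/k\rfloor$. Known sets $S_t(j)\subseteq[k]$ describe the feedback. A learner who plays in block $j$ at round $t$ sees the losses $\ell_t(b)\in[0,1]$ of all actions in the blocks $i\in S_t(j)$, and nothing else. As before, $R(T)$ is twice the regret in losses.

\begin{lemma}\label{lem:block}
Suppose that there are deadlines $T_1,\dots,T_k\le T$, weights $h_t(i)\in[0,1]$ and a number $H>0$ such that
\begin{align}
\sum_{t\le T_i}h_t(i)&\ge H&&\text{for all }i,\label{eq:gain}\\
\sum_{i\in S_t(j):\ t\le T_i}h_t(i)^2&\le2h_t(j)&&\text{for all }t,j.\label{eq:price}
\end{align}
Then every learner has $R(T)\ge\frac1{750}\min\{H,\sqrt{kH\ln(eN/k)}\}$ on some fixed loss sequence.
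\end{lemma}

Condition~\eqref{eq:gain} will give a hidden good action a large advantage, whichever block it lies in. Condition~\eqref{eq:price} says that the information obtained from a play is at most proportional to its cost.

\begin{proof}
Set
\[
\kappa=\tfrac1{22}\ln(1+n/16),\qquad \eps=\min\Big\{\tfrac14,\sqrt{k\kappa/(8H)}\Big\},\qquad \Delta_t(i)=\eps h_t(i),\qquad D=\eps H .
\]

\emph{The instances.} Under $Q_0$ all losses are independent, with $\ell_t(b)\sim\Ber(\frac12+\Delta_t(i))$ for $b\in B_i$. For $b\in B_i$, the law $Q_b$ differs from $Q_0$ in two ways. Up to round $T_i$, action $b$ has loss $\Ber(\frac12-\Delta_t(i))$. After round $T_i$, all losses of all actions are zero. The adversary picks a uniform block $i$, then a uniform $b\in B_i$, and uses $Q_b$.

Fix a deterministic learner, and let $j_t$ be the block she plays in at round $t$. Under $Q_b$ with $b\in B_i$, her expected regret in losses against $b$ is at least the expectation of
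\[
Y_i=\sum_{t\le T_i}\1\{j_t\ne i\}\big(\Delta_t(j_t)+\Delta_t(i)\big)\ge0 .
\]

\emph{Good blocks.} Let $\tau$ be the largest $t\in\{0,\dots,T\}$ with $\sum_{s\le t}\Delta_s(j_s)\le D/2$, and put
\[
\sigma_i=\min\{\tau,T_i\},\qquad J_i=\sum_{t\le\sigma_i}\Delta_t(i)^2\,\1\{i\in S_t(j_t)\}.
\]
Call block $i$ \emph{dominant} if $\tau<T_i$ and more than half of $\sum_{t\le\tau+1}\Delta_t(j_t)$ comes from rounds with $j_t=i$. Let $A_i$ be the event that $J_i\le\kappa$ and block $i$ is not dominant. The choice $j_t$ is determined by the feedback before round $t$, and hence so is the event $\{t\le\sigma_i\}$. In particular, $A_i$ is determined by the feedback of rounds $1,\dots,\sigma_i$.

On $A_i$ we have $Y_i\ge D/4$. Indeed, if $\tau\ge T_i$, then $\sum_{t\le T_i}\1\{j_t=i\}\Delta_t(i)\le D/2$, and \eqref{eq:gain} gives $Y_i\ge D/2$. If $\tau<T_i$, then $\sum_{t\le\tau+1}\Delta_t(j_t)>D/2$, and at least half of this sum comes from rounds with $j_t\ne i$.

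On every path, \eqref{eq:price} gives
\[
\sum_iJ_i\le2\eps\sum_{t\le\tau}\Delta_t(j_t)\le\eps^2H\le k\kappa/8 .
\]
So at most $k/8$ blocks have $J_i>\kappa$. At most one block is dominant, and $1\le k/2$. Therefore
\begin{equation}\label{eq:good}
\frac1k\sum_iQ_0(A_i)\ge\frac38 .
\end{equation}

\emph{Change of measure.} Fix $i$. Say that round $t$ \emph{counts} if $t\le\sigma_i$, $i\in S_t(j_t)$ and $\sum_{s\le t}\Delta_s(i)^2\1\{i\in S_s(j_s)\}\le\kappa$. This is decided before the losses of round $t$ are drawn. Let $z_t(\cdot)$ be the likelihood ratio of $\Ber(\frac12-\Delta_t(i))$ to $\Ber(\frac12+\Delta_t(i))$, and for $b\in B_i$ let
\[
Z_b=\prod_{t\text{ counts}}z_t(\ell_t(b)).
\]
On $A_i$, every round up to $\sigma_i$ in which block $i$ is seen counts. There $Z_b$ is the likelihood ratio of $Q_b$ to $Q_0$ for the feedback up to round $\sigma_i$. Hence $Q_b(A_i)=\E_{Q_0}[Z_b\1_{A_i}]$.

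Under $Q_0$, the variables $z_t(\ell_t(b))$, $b\in B_i$, are independent of one another and of the past. They have mean $1$ and second moment
\[
1+\frac{16\Delta_t(i)^2}{1-4\Delta_t(i)^2}\le e^{22\Delta_t(i)^2}.
\]
Conditioning round by round gives $\E_{Q_0}[Z_b]=1$ and $\E_{Q_0}[Z_bZ_{b'}]=1$ for $b\ne b'$. In the same way, $Z_b^2\exp(-22\sum_{t\text{ counts}}\Delta_t(i)^2)$ has mean at most $1$, so $\E_{Q_0}[Z_b^2]\le e^{22\kappa}$. The average $\bar Z$ of the $Z_b$ over $B_i$ thus has mean $1$ and variance at most $(e^{22\kappa}-1)/n=1/16$. It follows that
\[
\frac1{|B_i|}\sum_{b\in B_i}Q_b(A_i)=\E_{Q_0}[\bar Z\1_{A_i}]\ge Q_0(A_i)-\tfrac12\E_{Q_0}|\bar Z-1|\ge Q_0(A_i)-\tfrac18 .
\]

\emph{Conclusion.} By \eqref{eq:good}, the event $A_i$ of the chosen block has probability at least $1/4$. The expected regret in losses is at least $D/16$, so $R(T)\ge D/8=\min\{H/32,\sqrt{k\kappa H/512}\}$. Finally, $\ln(1+n/16)\ge\frac1{16}\ln(1+n)\ge\frac1{48}\ln(eN/k)$, because $1+n\ge\max\{2,N/k\}$. Hence $\kappa\ge\ln(eN/k)/1056$, and the claim follows.
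\end{proof}

An optimal list supplies the required weights.

\begin{proposition}\label{prop:lower}
For every integer $m$ with $2\le m\le\min\{N,T\}$, there is a fixed, known sequence of deterministic allocation functions for which every learner has worst-case regret
\begin{equation}\label{eq:lower}
R(T)\ge\frac1{1500}\min\Big\{\frac{T\rho(m)}{m},\ \sqrt{T\rho(m)\ln(eN/m)}\Big\}.
\end{equation}
\end{proposition}

\begin{proof}
Take a list $(o_1,\dots,o_k)$ of value $\rho(m)$ with $k\le m$. We may assume $k\ge2$, since $(o)$ and $(o,o)$ have the same value. Deleting entry $j$ cannot increase the value, so
\[
\sum_{i\ne j:\ o_j\to o_i}\Big(\frac1{d_i-1}-\frac1{d_i}\Big)\le\frac1{d_j}.
\]
Each term on the left is at least $1/d_i^2$. Adding the term $i=j$ gives
\begin{equation}\label{eq:opt}
\sum_{i:\ o_j\to o_i}\frac1{d_i^2}\le\frac2{d_j}\qquad\text{for all }j .
\end{equation}

Split $B$ into $k$ blocks of size at least $\lfloor N/k\rfloor$. In round $t$, every action of $B_i$ leads to the outcome with list index $i+t$, taken modulo $k$. Let $\ell_t(b,o)=\ell_t(b)$ if $o$ is the outcome of $b$, and $\ell_t(b,o)=0$ otherwise. This is the block game with $S_t(j)=\{i:o_{j+t}\to o_{i+t}\}$.

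Take $T_i=T$ and $h_t(i)=1/d_{i+t}$. Then \eqref{eq:price} is \eqref{eq:opt}. Each block runs through the whole list at least $\lfloor T/k\rfloor\ge T/(2k)$ times, so \eqref{eq:gain} holds with $H=T\rho(m)/(2k)$. Apply Lemma~\ref{lem:block} and use $k\le m$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Suppose that $M\le\alpha$, and take $m=\max\{2,M\}$. Then $\rho(m)\ge\rho(M)=M\ge m/2$. Since $m\le\min\{N,2\alpha\}$, we have $\ln(eN/m)\ge\max\{1,\Lambda-\ln2\}\ge0.3\Lambda$. So \eqref{eq:lower} gives the claim.

Suppose that $M>\alpha$, and take $m=\lceil\sqrt{\alpha M}\,\rceil$. Then $\max\{2,\alpha\}\le m\le M\le\min\{N,T\}$ and $m\le2\sqrt{\alpha M}$. Hence $\ln(eN/m)\ge\ln(e/2)+\frac12\ln(N/\alpha)\ge0.3\Lambda$. Also $M\le2T/\Lambda$, so $m^2\le8\rho(m)T/\Lambda$, which means that $T\rho(m)/m\ge\sqrt{T\Lambda\rho(m)/8}$. Both terms in \eqref{eq:lower} are therefore $\Omega(\sqrt{T\Lambda\rho(m)})$. By Lemma~\ref{lem:rho}(c), $\rho(m)\ge\rho(M)/9$.
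\end{proof}

\section{Further Extensions}\label{sec:ext}

The adversary of Proposition~\ref{prop:lower} changes the allocation over time and uses rewards that depend on the action. We now consider giving up each of these two freedoms.

\subsection{Fixed Feedback Graphs over Actions}\label{sec:fixed}

If $B=O$ and each action always leads to itself, we obtain the classical feedback-graph model. In this subsection only, we allow missing self-loops. We assume that $G$ is \emph{strongly observable}: a vertex without a self-loop has an incoming edge from every other vertex.

\begin{theorem}[Directed Feedback Graphs]\label{thm:fixed}
Let $N,T\ge2$, $1\le\alpha\le N$ and $L=1+\ln^+(M/\alpha)$. The largest minimax regret of a fixed strongly observable graph with $N$ vertices and independence number $\alpha$ is
\[
\Theta\Big(\min\big\{T,\sqrt{\alpha T\Lambda L}\big\}\Big).
\]
It is attained by a disjoint union of $\alpha$ total orders. For $T\ge N$ it equals $\Theta(\sqrt{\alpha T}\ln(eN/\alpha))$.
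\end{theorem}

With self-loops, the upper bound follows from Theorem~\ref{thm:main} and Lemma~\ref{lem:rho}(b). Appendix~\ref{app:ext} treats missing self-loops.

For the lower bound we can no longer move the blocks through a list, so we move the weights instead. A front sweeps down each total order, and a block has weight inversely proportional to its distance from the front. Each block collects a harmonic sum of weights before the front passes it. The game ends when the front passes the good block.

\begin{proof}[Proof of the lower bound]
If $T\le3$, give a random action loss $0$ and the others loss $1$ in the first round, and use zero losses afterwards. This forces $R(T)\ge1$. So let $T\ge4$.

Let $m=\max\{1,\lfloor\sqrt{M/\alpha}\rfloor\}$, and replace it by $2$ if $\alpha m=1$. Put $k=\alpha m$. Then $2m\le T$ and $2\le k\le\min\{N,2\sqrt{\alpha N}\}$, so $\ln(eN/k)\ge0.3\Lambda$.

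Take $\alpha$ disjoint total orders, each with at least $\lfloor N/\alpha\rfloor$ vertices. Cut each into $m$ intervals of size at least $\lfloor N/k\rfloor$, numbered $1,\dots,m$ from the top. These intervals are the blocks. A play in interval $j$ reveals only losses in intervals $i\ge j$ of the same order, and we let the learner see all of them.

Divide time into $2m$ phases of $\lfloor T/(2m)\rfloor$ rounds, and set all weights to $1$ in any leftover rounds. In each order, interval $i$ has its deadline at the end of phase $m+i$. Its weight in phase $s$ is $1/a_s(i)$, where
\[
a_s(i)=\max\{1,\ m+i-s+1\}.
\]
In phase $s$, the intervals $i\ge j$ whose deadline has not passed have distinct values $a_s(i)\ge a_s(j)$. Since $\sum_{a\ge a_0}a^{-2}\le2/a_0$, condition~\eqref{eq:price} holds. Up to its deadline, each interval collects weight at least
\[
\Big\lfloor\frac T{2m}\Big\rfloor\sum_{a=1}^{m+1}\frac1a\ \ge\ \frac T{4m}\max\Big\{1,\frac12\ln\frac M\alpha\Big\}\ \ge\ \frac{TL}{12m}=:H .
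\]
Now $kH\ln(eN/k)\ge\alpha T\Lambda L/40$. If $m\le2$, then $H\ge T/24$. If $m\ge3$, then $m^2\le M/\alpha\le2T/(\alpha\Lambda)$, so $H\ge\sqrt{\alpha T\Lambda L}/17$. Lemma~\ref{lem:block} gives the lower bound.

Finally, let $T\ge N$. Then $M\ge N/\Lambda$, so $\Lambda\ge L\ge\Lambda-\ln\Lambda\ge\Lambda/2$. Also $\alpha\Lambda^2\le2N\le2T$. This gives the last statement of the theorem.
\end{proof}

\subsection{Rewards That Depend Only on the Outcome}

In an auction, the unknown part of the reward is the value of the outcome, and this does not depend on the bid. Restricting the adversary in this way leaves the rate unchanged. The proof is in Appendix~\ref{app:ext}. For the graph with self-loops only, the rate is known from Ito~\cite{Ito}.

\begin{theorem}\label{thm:values}
Let $|O|\ge2$, and let $x_t$ be revealed after round $t$, as in Section~\ref{sec:model}. The minimax regret is still $\Theta(\min\{T,\sqrt{T\Lambda\rho(M)}\})$ if the adversary is oblivious and $r_t(b,o)$ may not depend on $b$.
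\end{theorem}

\section{Conclusion}

We determined the minimax regret of learning with outcome-based feedback for every graph, number of actions and horizon. The additional logarithm in earlier bounds for directed graphs cannot be removed in general, and the record number measures how much of it a given graph requires. The logarithm persists for a fixed total order over the actions.

Our lower bounds concern the general model, and a particular auction format may be easier. Theorem~\ref{thm:fixed} is a worst-case statement over graphs; we do not determine the regret of each individual graph when the allocation is fixed. We also leave open the case in which the allocation is known in advance and, at the same time, rewards depend only on the outcome.

\begin{thebibliography}{99}\small
\bibitem{ALT} J.~Abernethy, C.~Lee, A.~Tewari. Fighting bandits with a new kind of smoothness. NeurIPS, 2015.
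\bibitem{ACDK} N.~Alon, N.~Cesa-Bianchi, O.~Dekel, T.~Koren. Online learning with feedback graphs: Beyond bandits. COLT, 2015.
\bibitem{ACGM} N.~Alon, N.~Cesa-Bianchi, C.~Gentile, Y.~Mansour. From bandits to experts: A tale of domination and independence. NeurIPS, 2013.
\bibitem{AS} N.~Alon, J.~Spencer. \emph{The Probabilistic Method}. Wiley, 4th edition, 2016.
\bibitem{AB} J.-Y.~Audibert, S.~Bubeck. Minimax policies for adversarial and stochastic bandits. COLT, 2009.
\bibitem{ACFS} P.~Auer, N.~Cesa-Bianchi, Y.~Freund, R.~Schapire. The nonstochastic multiarmed bandit problem. \emph{SIAM J. Comput.} 32(1):48--77, 2002.
\bibitem{CCCFL} N.~Cesa-Bianchi, T.~Cesari, R.~Colomboni, F.~Fusco, S.~Leonardi. The role of transparency in repeated first-price auctions with unknown valuations. STOC, 2024.
\bibitem{CEEO} N.~Cesa-Bianchi, K.~Eldowa, E.~Esposito, J.~Olkhovskaya. Improved regret bounds for bandits with expert advice. arXiv:2406.16802, 2024.
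\bibitem{CIM} Z.~Chase, S.~Ito, I.~Mehalel. A tight lower bound for non-stochastic multi-armed bandits with expert advice. arXiv:2511.00257, 2025.
\bibitem{CHZ} H.~Chen, Y.~He, C.~Zhang. On interpolating experts and multi-armed bandits. arXiv:2307.07264, 2023.
\bibitem{DWZ} C.~Dann, C.-Y.~Wei, J.~Zimmert. A blackbox approach to best of both worlds in bandits and beyond. COLT, 2023.
\bibitem{ECMR} K.~Eldowa, N.~Cesa-Bianchi, A.~M.~Metelli, M.~Restelli. Information capacity regret bounds for bandits with mediator feedback. arXiv:2402.10282, 2024.
\bibitem{EECC} K.~Eldowa, E.~Esposito, T.~Cesari, N.~Cesa-Bianchi. On the minimax regret for online learning with feedback graphs. NeurIPS, 2023.
\bibitem{FPS} Z.~Feng, C.~Podimata, V.~Syrgkanis. Learning to bid without knowing your value. EC, 2018. arXiv:1711.01333.
\bibitem{Ito} S.~Ito. On the minimax regret for contextual linear bandits and multi-armed bandits with expert advice. NeurIPS, 2024.
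\bibitem{Kale} S.~Kale. Multiarmed bandits with limited expert advice. COLT, 2014.
\bibitem{KC} T.~Koc\'ak, A.~Carpentier. Online learning with feedback graphs: The true shape of regret. arXiv:2306.02971, 2023.
\bibitem{MS} S.~Mannor, O.~Shamir. From bandits to experts: On the value of side-observations. NeurIPS, 2011.
\bibitem{WPR} J.~Weed, V.~Perchet, P.~Rigollet. Online learning in repeated auctions. COLT, 2016.
\bibitem{WHZ} Y.~Wen, Y.~Han, Z.~Zhou. Stochastic contextual bandits with graph feedback: From independence number to MAS number. arXiv:2402.18591, 2024.
\bibitem{WHHYZ} Y.~Wen, Z.~Hu, Y.~Han, Y.~Yao, Z.~Zhou. The (marginal) value of a search ad: An online causal framework for repeated second-price auctions. arXiv:2605.01756, 2026.
\bibitem{ZZLM} M.~Zhang, Y.~Zhang, H.~Luo, P.~Mineiro. Near-optimal first-order regret for bandits with feedback graphs. arXiv:2610.40861, 2026.
\bibitem{ZL} J.~Zimmert, T.~Lattimore. Connections between mirror descent, Thompson sampling and the information ratio. NeurIPS, 2019.
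\end{thebibliography}

\appendix
\section{Omitted Proofs from Section~\ref{sec:graph}}\label{app:graph}

\begin{proof}[Proof of Lemma~\ref{lem:weights}]
(a) Let $S\subseteq\{o:W(o)\le w\}$ have positive weight $P(S)$. Counting edges in two ways,
\[
\sum_{o\in S}P(o)\,P(\{o'\in S:o\to o'\})=\sum_{o'\in S}P(o')\,P(\{o\in S:o\to o'\})\le wP(S).
\]
So some $o\in S$ has out-neighbors of weight at most $w$ in $S$. Its in-neighbors also weigh at most $w$. Start from $S=\{o:W(o)\le w\}$, and repeatedly remove such a vertex with all its neighbors, until no weight remains. Each step removes weight at most $2w$. The chosen vertices are independent, so there are at most $\alpha$ steps.

(b) Let $S=\{o:w/\lambda\le W(o)\le w\}$ and $p=P(S)$. We may assume $p>0$, and (a) gives $p\le2\alpha w$. Draw a list of $m$ independent entries from $S$, with probabilities $P(o)/p$. Given that entry $i$ equals $o$, the expectation of $d_i$ is at most $1+mW(o)/p$. By Jensen's inequality,
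\[
\rho(m)\ge\E\Big[\sum_i\frac1{d_i}\Big]\ge\sum_{o\in S}\frac{P(o)}p\cdot\frac m{1+mW(o)/p}=\sum_{o\in S}\frac{P(o)}{W(o)+p/m}.
\]
Finally, $p/m\le w/\lambda\le W(o)$ for $o\in S$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rho}]
Monotonicity holds by definition. Given a list, let $P(o)$ be the multiplicity of $o$ in it. Then $W(o_i)=d_i$, and the value of the list is the sum of $P(o)/W(o)$ over the outcomes in it.

(a) Cutting a list into at most $j$ pieces of length at most $m$ does not increase any $d_i$. This gives the first claim. Listing an independent set gives the lower bound. The upper bound holds because records are distinct outcomes.

(b) By Lemma~\ref{lem:weights}(a), the $j$-th smallest of the $d_i$ is at least $j/(2\alpha)$. The value is thus at most $\sum_{j\le m}\min\{1,2\alpha/j\}\le2\alpha(1+\ln^+(m/\alpha))$.

(c) Let $m'=\lceil\sqrt{\alpha m}\,\rceil\ge\alpha$ and $\lambda=\sqrt{m/\alpha}$. In a list of length at most $m$, the entries with $d_i>\lambda^2$ contribute at most $\alpha\le\rho(m')$. The others have $d_i$ in $[1,\lambda]$ or in $[\lambda,\lambda^2]$. As $2m'\ge2\alpha\lambda$, Lemma~\ref{lem:weights}(b) bounds each of these two contributions by $2\rho(2m')\le4\rho(m')$.

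(d) In an undirected graph the records form an independent set, so $\rho(m)\le\alpha$. For a total order, sort the list from the top. Then $d_i\ge i$, so $\rho(m)\le1+\ln m$. Conversely, let $s=\min\{|O|,\lfloor\log_2(m+1)\rfloor\}$, and list the $j$-th highest outcome $2^{j-1}$ times for $j=1,\dots,s$. Each of these outcomes contributes $2^{j-1}/(2^j-1)\ge1/2$.
\end{proof}

\section{Omitted Proofs from Section~\ref{sec:ext}}\label{app:ext}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:fixed}]
Suppose that $M\le\alpha$. Then either $\alpha\Lambda\ge T$ and the claim is trivial, or $N=\alpha$. In the latter case strong observability forces all self-loops, and Theorem~\ref{thm:warm} applies.

Let $M>\alpha$. Define $W_t$ and $\rho$ in the graph obtained by adding all self-loops, which has the same independence number. Use the update and the parameters of Algorithm~\ref{alg:tsg} with the following estimates, dropping the index $t$ except in $b_t$. If $b$ has a self-loop in $G$, let
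\[
\hl(b)=\ell(b)\,\1\{b_t\to b,\ W(b)\ge\gamma\}/W(b).
\]
If $b$ has no self-loop and $\pi(b)\le1/2$, let $\hl(b)=\ell(b)\1\{b_t\ne b\}/(1-\pi(b))$. Since $\pi(b)\le W(b)$, the last inequality of Lemma~\ref{lem:moments} shows that these two kinds of actions contribute at most $32\alpha^{-\theta}\rho(M)+2$ to $\sum_b\pi(b)^{1+\theta}\E_t[\hl(b)^2]$.

There may be one further action $j$, with no self-loop and $\pi(j)>1/2$. In that case we shift the estimates, following the idea of~\cite{ZL}. Set $\hl(j)=1$, and add
\[
\xi=(1-\ell(j))\,\1\{b_t\ne j\}/(1-\pi(j))\ge0
\]
to the estimate of every other action. The conditional means of all actions are then shifted by the same amount $1-\ell(j)$, which cancels in the regret. Since $\E_t[\xi^2]\le1/(1-\pi(j))$,
\[
\sum_b\pi(b)^{1+\theta}\E_t[\hl(b)^2]\le1+2\big(32\alpha^{-\theta}\rho(M)+2\big)+2\le71\alpha^{-\theta}\rho(M).
\]
All estimates are nonnegative, and the bias is bounded as in Lemma~\ref{lem:moments}. The computation in the proof of Theorem~\ref{thm:main} gives $R(T)=O(\sqrt{T\Lambda\rho(M)})$. By Lemma~\ref{lem:rho}(b), $\rho(M)\le2\alpha L$.
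\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:values}]
The lower bound of Theorem~\ref{thm:main} was derived from \eqref{eq:lower} alone, so it suffices to prove \eqref{eq:lower} for the restricted adversary. Fix $2\le m\le N$ and write $\rho=\rho(m)$. We need a distribution $P$ on $O$ such that $W\ge1/m$ on its support and, summing over the support,
\[
\sum_o\frac{P(o)}{W(o)}\le\rho,\qquad\sum_o\frac{P(o)(1-P(o))}{W(o)}\ge\frac\rho4 .
\]
If $\rho\ge2$, take the empirical distribution of an optimal list. The first sum is then $\rho$, and the second is at least $\rho-1$ because $P\le W$. If $\rho<2$, take the uniform distribution on two distinct outcomes. The first sum is the value of a list of length two, and the second is at least $1/2$.

Let $\eps=\min\{\frac14,\,m\sqrt{\ln(eN/m)/(200\rho T)}\}$ and $\Delta(o)=\eps/(mW(o))\le\frac14$ on the support. In every round, each action is assigned an outcome drawn independently from $P$. Under $Q_0$, the outcomes have independent $\Ber(\frac12)$ losses. Under $Q_b$, the outcome $o$ assigned to $b$ instead has loss $\Ber(\frac12-\Delta(o))$. The adversary uses $Q_b$ for a uniform $b\in B$.

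Fix a deterministic learner. She picks $b_t$ before seeing the assignment. So under $Q_b$, each round with $b_t\ne b$ has expected regret in losses
\[
\sum_oP(o)(1-P(o))\Delta(o)\ge\frac{\eps\rho}{4m}.
\]
Let $\kl$ denote the relative entropy of Bernoulli laws, so that $\kl(\frac12-\Delta,\frac12)\le4\Delta^2$. Given the past, the relative entropy of one round's feedback under $Q_b$ with respect to $Q_0$ is at most
\[
4\sum_oP(o)W(o)\Delta(o)^2\le\frac{4\eps^2\rho}{m^2}\quad\text{if }b_t\ne b,\qquad
4\sum_oP(o)\Delta(o)^2\le\frac{4\eps^2\rho}{m}\quad\text{if }b_t=b .
\]
Let $F_b$ be the event that $b$ is played more than $3T/(2m)$ times. Stop the feedback just before the play that makes $F_b$ occur, if there is one. The stopped feedback determines $F_b$. By the chain rule and data processing,
\[
\kl\big(Q_b(F_b),Q_0(F_b)\big)\le10\,\eps^2\rho T/m^2\le\tfrac1{20}\ln(eN/m).
\]
Let $p$ and $p_0$ be the averages over $b$ of $Q_b(F_b)$ and $Q_0(F_b)$. By joint convexity, $\kl(p,p_0)$ obeys the same bound. At most $2m/3$ of the events $F_b$ occur on any path, so $p_0\le2m/(3N)$. If $p\ge5/6$, then
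\[
\kl(p,p_0)\ge\kl\Big(\frac56,\frac{2m}{3N}\Big)\ge0.07+\frac12\ln\frac Nm ,
\]
a contradiction. (The last step uses $\kl(\frac56,\frac23)>0.07$, and that $\kl(\frac56,q)$ has derivative at least $\frac12$ with respect to $\ln(1/q)$ for $q\le\frac23$.)

Hence $p<5/6$. Outside $F_b$, at least $T/4$ rounds have $b_t\ne b$. The expected regret in losses is therefore at least $T\eps\rho/(96m)$, which implies \eqref{eq:lower}.
\end{proof}

\section{Omitted Proof for the Tsallis-Entropy Update}\label{app:tsallis}

\begin{proof}[Proof of Lemma~\ref{lem:tsallis}]
Let $f(p)=-p^{1-\theta}/\theta$, so that $f''(p)=(1-\theta)p^{-1-\theta}$. The distribution $\pi_t$ minimizes
\[
\Phi_t(\pi)=\frac1\eta\sum_bf(\pi(b))+\sum_{s<t}\langle\pi,\hl_s\rangle .
\]
It has full support because $f'(p)\to-\infty$ as $p\to0$. By first-order optimality, $\Phi_t(\pi)-\Phi_t(\pi_t)=\frac1\eta\sum_bD_f(\pi(b),\pi_t(b))$ on the simplex, where $D_f$ is the Bregman divergence of $f$. Writing $\delta_b=\pi_t(b)-\pi_{t+1}(b)$, we get
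\[
\langle\pi_t,\hl_t\rangle-\big(\Phi_{t+1}(\pi_{t+1})-\Phi_t(\pi_t)\big)=\sum_b\Big(\hl_t(b)\delta_b-\frac1\eta D_f(\pi_{t+1}(b),\pi_t(b))\Big).
\]
Terms with $\delta_b\le0$ are nonpositive. If $\delta_b>0$, the divergence is at least $\frac12f''(\pi_t(b))\delta_b^2$, since $f''$ is decreasing. Such a term is at most $\frac\eta{2(1-\theta)}\pi_t(b)^{1+\theta}\hl_t(b)^2$. Now sum over $t$. Comparing $\pi_{T+1}$ with the point mass at $b^*$ gives $\Phi_{T+1}(\pi_{T+1})\le\sum_t\hl_t(b^*)-\frac1{\eta\theta}$, while $\Phi_1(\pi_1)=-\frac{N^\theta}{\eta\theta}$. The lemma follows.
\end{proof}

\end{document}
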